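# The complexity of computing the distribution of the sum of dependent random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that computes the distribution function of the sum of $d$ arbitrarily dependent, non-negative random variables, to any fixed accuracy, from $O(d)$ values of their joint distribution function. We also determine the smallest possible number of values as a function of the dimension and the accuracy, for deterministic and for randomized algorithms, up to an absolute constant factor in the exponent.

## 1. Motivations and preliminaries

Let $\mathbf X=(X_1,\dots,X_d)$, $d\ge2$, be a vector of non-negative losses with joint distribution function $H$, and let $S=X_1+\dots+X_d$. Capital requirements in insurance and finance are often quantiles of
$$F(s)=\mathbb P[S\le s].$$
A model built from marginals and a copula, however, supplies $H$ and not $F$.

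Arbenz, Embrechts and Puccetti [1] showed how to pass from one to the other. Their AEP algorithm is deterministic, uses only values of $H$, and is the same for every model. Its building block is the mass of a hypercube, which takes $2^d$ values of $H$. They prove convergence for $d\le5$, or $d\le8$ with extrapolation, and they ask for convergence in all dimensions and for more economical decompositions. Behind both requests lies one question: must a model-free method based on $H$ become exponentially expensive as $d$ grows?

Since $F$ may jump, we allow an error in the threshold as well as in the probability. We call $p$ an *$(\varepsilon,\delta)$-approximation* of $F(s)$ if
$$F(e^{-\varepsilon}s)-\delta\le p\le F(e^{\varepsilon}s)+\delta. \tag{1.1}$$
For value-at-risk, $\varepsilon$ is a relative error in the capital and $\delta$ is an error in the confidence level. We prove the following.

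- **The answer is no.** There are $M\le Cd\,\delta^{-40/\varepsilon}$ nodes $\mathbf y_j$ and weights $c_j$ such that $\sum_jc_jH(s\mathbf y_j)$ satisfies (1.1) for every $H$ and every $s>0$ (Theorem 4.1). Rules of this form converge in every dimension, at every continuity point of $F$. For smooth common-factor models they do so at a polynomial rate whose exponent does not depend on $d$ (Theorem 4.2).
- **The cost cannot be substantially reduced.** Linear growth in $d$ is necessary, and in high dimensions so is exponential growth in $\varepsilon^{-1}\log(1/\delta)$. Theorem 6.1 gives matching upper and lower bounds in $d$, $\varepsilon$ and $\delta$ simultaneously, for arbitrary adaptive algorithms.

Vectors are written in boldface and compared componentwise. We put $\mathbf 1=(1,\dots,1)$, $|\mathbf x|=x_1+\dots+x_d$ and $L=\log(1/\delta)$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

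The Fourier transform is $\hat f(\theta)=\int e^{i\theta t}f(t)\,dt$. A *kernel of bandwidth $\tau$* is a real, continuous, integrable function $K$ with $\int K=1$ and $\hat K=0$ outside $[-\tau,\tau]$. We write
$$F_K(s)=\int_{\mathbb R}K(t)F(se^t)\,dt,\qquad A_d(\tau)=\prod_{k=1}^{d-1}\Big(1+\frac{\tau^2}{k^2}\Big)^{1/2}.$$
By Euler's product formula,
$$A_d(\tau)^2\le A_\infty(\tau)^2=\frac{\sinh\pi\tau}{\pi\tau}\le e^{\pi\tau}. \tag{1.2}$$
Comparing the sum of logarithms with $\frac12\int_0^d\log(1+\tau^2/x^2)\,dx$ also gives
$$\log A_d(\tau)\le\frac d2\log\Big(1+\frac{\tau^2}{d^2}\Big)+\tau\arctan\frac d\tau\le4d\log\Big(1+\frac\tau d\Big). \tag{1.3}$$

## 2. Description of the algorithm for $d=2$

Average $H$ along the segment $x_1+x_2=u$:
$$G(u)=\int_0^1H\big(uv,u(1-v)\big)\,dv=\mathbb E\big[(1-S/u)_+\big].$$
Then $uG(u)=\int_0^uF$, so $F(u)=G(u)+uG'(u)$ almost everywhere. Integration by parts moves the derivative onto the kernel:
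$$F_K(s)=\int_{\mathbb R}\big(K(t)-K'(t)\big)\,G(se^t)\,dt.$$
The right-hand side is an integral of $H$ against a signed measure. The algorithm replaces this measure by $M$ point masses.

Two facts make this work in high dimensions.

- In dimension $d$ we need $d-1$ derivatives, but the $k$th enters with the factor $1/k$. The total variation of the signed measure therefore stays bounded as $d\to\infty$.
- Every $H$ is a mixture of indicators of orthants. These can all be integrated at once, to a given accuracy, with a number of points proportional to $d$.

## 3. Description of the algorithm for arbitrary $d$

Let $\mathbf U$ be uniformly distributed on $\{\mathbf u\ge\mathbf 0:|\mathbf u|=1\}$. For a kernel $K$ of bandwidth $\tau$, define
$$w_d=\prod_{k=1}^{d-1}\Big(1-\frac1k\frac{d}{dt}\Big)K.$$
We use a classical inequality of Bernstein type; see [5], Section 11.4, or the short proof in the Appendix. If $f$ is continuous and integrable, and $\hat f=0$ outside $[-\tau,\tau]$, then
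$$\|f-f'/k\|_1\le(1+\tau^2/k^2)^{1/2}\,\|f\|_1. \tag{3.1}$$

**Theorem 3.1.** *We have $\|w_d\|_1\le A_d(\tau)\|K\|_1$ and, for every $\mathbf x\ge\mathbf 0$,*
$$\int_{\mathbb R}w_d(t)\,\mathbb P[\mathbf x\le e^t\mathbf U]\,dt=\int_{\mathbb R}K(t)\,1_{\{|\mathbf x|\le e^t\}}\,dt. \tag{3.2}$$

*Proof.* The bound follows from $d-1$ applications of (3.1).

For $|\mathbf x|<1$, the set $\{\mathbf u\ge\mathbf x:|\mathbf u|=1\}$ is a copy of the simplex scaled by $1-|\mathbf x|$. Hence
$$\mathbb P[\mathbf x\le\mathbf U]=(1-|\mathbf x|)_+^{d-1}=\mathbb P[\,|\mathbf x|\le U_1].$$
The variable $U_1$ has the Beta$(1,d-1)$ law, so $\mathbb E[U_1^{i\theta}]=\prod_{k<d}(1+i\theta/k)^{-1}$. On the other hand, $\hat w_d(\theta)=\hat K(\theta)\prod_{k<d}(1+i\theta/k)$. Thus the convolution of $w_d$ with the law of $\log U_1$ is $K$. Integrating over $\{t:e^t\ge|\mathbf x|\}$ gives (3.2). ∎

We now discretize (3.2). The algorithm returns
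$$P_M(s)=\sum_{j=1}^Mc_jH(s\mathbf y_j), \tag{3.3}$$
with nodes and weights chosen once, independently of $H$ and $s$.

**Theorem 3.2.** *For every $d$, $M$ and kernel $K$ of bandwidth $\tau$, there are nodes $\mathbf y_j\in(0,\infty)^d$ and weights with $\sum_j|c_j|\le A_d(\tau)\|K\|_1$ such that*
$$|P_M(s)-F_K(s)|\le C\,A_d(\tau)\|K\|_1\sqrt{d/M}\qquad\text{for all }H\text{ and all }s>0. \tag{3.4}$$

*Proof.* Draw $T_1,\dots,T_M$ with density $|w_d|/\|w_d\|_1$ and copies $\mathbf U_1,\dots,\mathbf U_M$ of $\mathbf U$, all independent. Put
$$\mathbf y_j=e^{T_j}\mathbf U_j,\qquad\sigma_j=\operatorname{sign}w_d(T_j),\qquad c_j=\sigma_j\|w_d\|_1/M.$$
The function $g(\mathbf x)=\sum_jc_j1_{\{\mathbf x\le\mathbf y_j\}}$ has expectation (3.2).

The orthants $\{\mathbf y:\mathbf y\ge\mathbf x\}$ have Vapnik–Chervonenkis dimension at most $d$. Indeed, given $d+1$ points, choose for each coordinate a point that minimizes it. An orthant containing the chosen points contains them all. The same bound holds for the class of sets $\{(\sigma,\mathbf y):\sigma=1,\ \mathbf y\ge\mathbf x\}$, and for its analogue with $\sigma=-1$.

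Over a class of dimension at most $d$, the expected maximal deviation of an empirical measure of size $M$ from its mean is at most $C\sqrt{d/M}$; see [17], Theorem 8.3.23. Here the suprema may be taken over rational $\mathbf x$, so they are measurable. Therefore
$$\mathbb E\sup_{\mathbf x\ge\mathbf 0}|g(\mathbf x)-\mathbb Eg(\mathbf x)|\le C\|w_d\|_1\sqrt{d/M}.$$
Fix an outcome satisfying this bound, substitute $\mathbf x=\mathbf X/s$, and take the expectation over $\mathbf X$. ∎

By the bounded differences inequality, a single draw satisfies (3.4), with a larger $C$, with probability at least $1-e^{-d}$. The draw can also be avoided, because any point set of small discrepancy will do. For $\mathbf u_1,\dots,\mathbf u_M\in(0,1)^d$, write
$$D^*=\sup_{\mathbf v\in[0,1]^d}\Big|\frac1M\#\{m:\mathbf u_m\le\mathbf v\}-v_1\cdots v_d\Big|.$$

**Theorem 3.3.** *For every kernel $K$ of bandwidth $\tau$ and every $J\ge1$, there are real numbers $t_j,a_j$, $1\le j\le2J$, not depending on $d$, such that for all $H$, $s$ and $\mathbf u_1,\dots,\mathbf u_M$,*
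$$\Big|\sum_{j=1}^{2J}\frac{a_j}M\sum_{m=1}^MH(-se^{t_j}\log\mathbf u_m)-F_K(s)\Big|\le A_\infty(\tau)\|K\|_1\Big(D^*+\frac1J\Big).$$
*The logarithm is taken componentwise.*

*Proof.* Define $w_\infty$ by $\hat w_\infty(\theta)=\hat K(\theta)/\Gamma(1+i\theta)$. By Gauss's formula, $d^{-i\theta}\prod_{k<d}(1+i\theta/k)\to1/\Gamma(1+i\theta)$ uniformly on $[-\tau,\tau]$. So $w_d(t+\log d)\to w_\infty(t)$, and Fatou's lemma gives $\|w_\infty\|_1\le A_\infty(\tau)\|K\|_1$.

A standard exponential variable $E$ has $\mathbb E[E^{i\theta}]=\Gamma(1+i\theta)$. As in Theorem 3.1, it follows that
$$\int w_\infty(t)\exp(-ue^{-t})\,dt=\int K(t)1_{\{u\le e^t\}}\,dt,\qquad u\ge0. \tag{3.5}$$
Replace each of the positive and negative parts of $w_\infty$ by $J$ equal masses at its quantiles of levels $(j-\frac12)/J$. This defines $t_j$ and $a_j$, with $\sum|a_j|=\|w_\infty\|_1$. The function $\exp(-ue^{-t})$ is monotone in $t$ with values in $[0,1]$, so the left-hand side of (3.5) changes by at most $\|w_\infty\|_1/J$.

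Finally, the proportion of indices $m$ with $\mathbf x\le-e^t\log\mathbf u_m$ is within $D^*$ of $\exp(-|\mathbf x|e^{-t})$. Put $\mathbf x=\mathbf X/s$ and take expectations. ∎

For each fixed $\eta>0$, point sets with $D^*\le\eta$ can be constructed deterministically in time polynomial in $d$; see [3].

## 4. Choice of $K$

A larger bandwidth brings $F_K$ closer to $F$, but it increases $A_d(\tau)$. When nothing is known about $H$, we take a non-negative kernel with light tails.

**Theorem 4.1.** *Let $0<\varepsilon\le1$ and $0<\delta\le1/4$. There is a rule (3.3) with*
$$M\le Cd\,\delta^{-2}A_d(12L/\varepsilon)^2\le Cd\,\delta^{-40/\varepsilon}$$
*such that $P_M(s)$ is an $(\varepsilon,\delta)$-approximation of $F(s)$ for every distribution $H$ on $[0,\infty)^d$ and every $s>0$.*

*Proof.* Put $a=\pi/\varepsilon$ and $r=\lceil\log_4(2/\delta)\rceil$. Let $K$ be the probability density proportional to $(\sin(at)/(at))^{2r}$. Its bandwidth is $2ra\le12L/\varepsilon$.

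Before normalization, the mass of $\{|t|\le\varepsilon/2\}$ is at least $(\pi/a)(2/\pi)^{2r}$, and the mass of $\{t\ge\varepsilon\}$ is at most $\pi^{1-2r}/a$. Each tail of $K$ beyond $\pm\varepsilon$ therefore has mass at most $4^{-r}\le\delta/2$. Hence $F_K(s)$ is an $(\varepsilon,\delta/2)$-approximation of $F(s)$. Choose $M$ so that the bound (3.4) is at most $\delta/2$, and use (1.2). ∎

The next theorem gives convergence without any density assumption. It also gives a rate when the law of $S$ is smooth.

**Theorem 4.2.** *Let $d\ge2$.*

(a) *There is a sequence of rules (3.3) such that $P_M(s)\to\frac12(F(s-)+F(s))$ for every $H$ and every $s>0$.*

(b) *For every $a>0$ and $M\ge d$, there is a rule (3.3) with the following property. If $S>0$ almost surely and $|\mathbb E[S^{i\theta}]|\le Be^{-a|\theta|}$ for all real $\theta$, then*
$$\sup_{s>0}|P_M(s)-F(s)|\le C_aB\,(d/M)^{a/(\pi+2a)},$$
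*where $C_a$ depends only on $a$.*

*Proof.* (a) For $M>d$, take $K(t)=(1-\cos\tau t)/(\pi\tau t^2)$ with $\tau=\log(M/d)/(2\pi)$. The bound (3.4) is at most $C(d/M)^{1/4}$. These kernels are symmetric probability densities concentrating at $0$, so $F_K(s)$ has the stated limit.

(b) Take
$$\tau=2+\frac{\log(M/d)}{\pi+2a},\qquad K(t)=\frac{\cos(\tau-1)t-\cos\tau t}{\pi t^2}.$$
Then $\hat K$ is the trapezoid equal to $1$ on $[-\tau+1,\tau-1]$ and to $0$ outside $[-\tau,\tau]$. From $\pi|K(t)|\le\min\{\tau,|t|^{-1},2t^{-2}\}$ we get $\|K\|_1\le2+\log\tau$. Since $A_d(\tau)\le\tau^{-1/2}e^{\pi\tau/2}$, the bound (3.4) is at most $Ce^{\pi\tau/2}\sqrt{d/M}$.

Fourier inversion for the distribution function of $\log S$ gives
$$|F_K(s)-F(s)|\le\frac1{2\pi}\int\frac{|1-\hat K(\theta)|\,|\mathbb E[S^{i\theta}]|}{|\theta|}\,d\theta\le\frac{B}{\pi a}e^{-a(\tau-1)}.$$
Add the two errors, insert the value of $\tau$, and note that $B\ge1$. ∎

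## 5. Applications

**Value-at-risk.** The rule of Theorem 4.1 gives deterministic bounds on quantiles. If $P_M(s)\ge\alpha+\delta$, then $\mathrm{VaR}_\alpha(S)\le e^\varepsilon s$. If $P_M(s)<\alpha-\delta$, then $\mathrm{VaR}_\alpha(S)>e^{-\varepsilon}s$.

**Far tails.** Write $\bar F=1-F$ and $\mathbf z=(s/d)\mathbf 1$. Apply Theorem 4.1 to a point mass at $\mathbf x$, subtract from $1$, multiply by $1_{\{\mathbf x\not\le\mathbf z\}}$, and integrate with respect to $H$. This shows that
$$1-H(\mathbf z)-\sum_jc_j\big(H(s\mathbf y_j)-H(s\mathbf y_j\wedge\mathbf z)\big)$$
lies between $\bar F(e^\varepsilon s)-\delta\bar F(s/d)$ and $\bar F(e^{-\varepsilon}s)+\delta\bar F(s/d)$. For regularly varying $\bar F$, a small relative error can therefore be kept as $s\to\infty$ with a fixed number of evaluations.

**Common factors.** Suppose $\mathbf X=R\mathbf Y$, where $R>0$ is independent of an arbitrary positive vector $\mathbf Y$. Then $|\mathbb E[S^{i\theta}]|\le|\mathbb E[R^{i\theta}]|$. So $a$ and $B$ in Theorem 4.2(b) can be read off from $R$, whatever $d$ and $\mathbf Y$ may be. For lognormal $R$, every exponent below $1/2$ is attained.

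As a second example, take a Clayton copula with marginals of tail index $\beta$:
$$H(\mathbf x)=\Big(1+\sum_{k=1}^d(x_k/\sigma_k)^{-\beta}\Big)^{-\nu}.$$
Here $R^\beta$ has the Gamma$(\nu)$ law, so $|\mathbb E[R^{i\theta}]|=|\Gamma(\nu+i\theta/\beta)|/\Gamma(\nu)$. The error is $O((d/M)^\kappa)$ for every $\kappa<1/(2\beta+2)$, with a constant independent of $d$.

**Other aggregating functions.** Let $\psi$ be homogeneous of degree one, and suppose that $e^{-\psi(\mathbf x)}=\mathbb P[\mathbf Y\ge\mathbf x]$ for some positive random vector $\mathbf Y$. Examples are the $\ell_p$-norms and sums of maxima over groups of coordinates. In the proof of Theorem 3.2, replace $w_d$, $\mathbf U$ and (3.2) by $w_\infty$, $\mathbf Y$ and (3.5). The bound $Cd\,\delta^{-40/\varepsilon}$ then holds for $\mathbb P[\psi(\mathbf X)\le s]$.

## 6. The minimal number of evaluations

We now consider all methods based on $H$. A *deterministic algorithm* evaluates $H$ exactly at points of $(-\infty,\infty]^d$ and then returns a number. Each point, and the output, may be any Borel function of the earlier values. A *randomized algorithm* may also use a random seed, and for every $H$ it must be correct with probability at least $2/3$.

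Let $N^{\rm det}$ and $N^{\rm ran}$ be the smallest worst-case numbers of evaluations with which such algorithms achieve (1.1) for all $H$ on $[0,\infty)^d$. By scaling, these numbers do not depend on $s$. We write $x\asymp y$ for $cy\le x\le Cy$.

**Theorem 6.1.** *There is an absolute constant $\varepsilon_0>0$ such that, for all $d\ge2$ and all $\varepsilon,\delta\in(0,\varepsilon_0]$,*
$$\log N^{\rm det}\asymp\log d+d\log\Big(1+\frac{\min\{d,L\}}{d\varepsilon}\Big), \tag{6.1}$$
$$\log N^{\rm ran}\asymp\min\Big\{d,\frac L\varepsilon\Big\}+\min\Big\{L,\ d\log\frac1\varepsilon\Big\}+\log\log\frac1\varepsilon. \tag{6.2}$$
*Moreover, $e^{-2\varepsilon}d\le N^{\rm det}\le Cd\,\delta^{-40/\varepsilon}$.*

In particular, the deterministic cost is polynomial in $d$ exactly when $\varepsilon^{-1}\log(1/\delta)=O(\log d)$.

The idea of the lower bounds is to take two laws on the vertices of a small cube that have the same low-dimensional marginals but different sums, and to hide the cube in a large grid. We need two lemmas, both proved in the Appendix.

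**Lemma 6.2.** *There is an absolute constant $\gamma\in(0,1/16]$ with the following property. For all integers $n\ge1$ and $1\le\ell\le\lceil\gamma n\rceil$, there are $m\in\{0,\dots,n\}$ and probability measures $\nu_+,\nu_-$ on $\{0,1\}^n$ such that:*

1. *they have the same marginals on every set of at most $\gamma n$ coordinates;*
2. *neither charges $\{\boldsymbol\xi:m<|\boldsymbol\xi|<m+\ell\}$;*
3. *the numbers $p_\pm=\nu_\pm[\,|\boldsymbol\xi|\le m]$ satisfy $p_+-p_-\ge16^{-\ell}$.*

*For $n=1$ they are the point masses at $0$ and $1$.*

**Lemma 6.3.** *Let $\mathcal G=\{0,\dots,q\}^{2n}$ and $1\le r<n$. Let $\Omega$ be the set of points of $\mathcal G$ with at most $2r$ non-zero coordinates. Suppose that $Y\subset\mathcal G$ has at most $e^{r^2/(2n)}$ points. Then for every $u:Y\to\mathbb R$ there is $v:\Omega\to\mathbb R$ with*
$$\sum_{\mathbf x\in\Omega,\ \mathbf x\le\mathbf y}v(\mathbf x)=u(\mathbf y)\quad\text{for all }\mathbf y\in Y,\qquad\|v\|_1\le6^r|\Omega|\,\|u\|_1.$$

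Put $q_0=\lceil2^{20/\gamma}\rceil$. Call a triple of positive integers $(n,q,\ell)$ *admissible* if
$$2n\le d,\qquad q\ge q_0,\qquad\ell\le\lceil\gamma n\rceil,\qquad3\varepsilon nq\le\ell,\qquad16^{-\ell}\ge8\delta.$$

**Theorem 6.4.** *Let $(n,q,\ell)$ be admissible.*

(a) *We have $N^{\rm det}\ge q^{\gamma n/2}$.*

(b) *If $16^{-\ell}q^{-n}>2\delta$, then $N^{\rm ran}\ge q^{\gamma n/2}$.*

(c) *If $q=q_0$ and $n\ge C$, then $N^{\rm ran}\ge e^{cn}$.*

*Only distributions on $\{0,\dots,q\}^d$ are needed for these bounds.*

*Proof.* For $\mathbf b\in\{0,\dots,q-1\}^n$, let $H_{\mathbf b}^\pm$ be the distribution function of
$$\mathbf X=\big(\mathbf b+\boldsymbol\xi,\ (q-1)\mathbf 1-\mathbf b,\ 0,\dots,0\big),\qquad\boldsymbol\xi\sim\nu_\pm.$$
Let $H^\pm$ be the average of $H_{\mathbf b}^\pm$ over $\mathbf b$. In every case $S=n(q-1)+|\boldsymbol\xi|$.

Put $s_0=n(q-1)+m\le nq$ and $s=e^\varepsilon s_0$. Admissibility forces $\varepsilon\le1/6$, so $e^{2\varepsilon}s_0<s_0+3\varepsilon nq\le s_0+\ell$. Therefore
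$$F(e^{-\varepsilon}s)=F(e^\varepsilon s)=p_\pm\qquad\text{under }H_{\mathbf b}^\pm. \tag{6.3}$$

Say that a point $\mathbf y$ *hits* $\mathbf b$ if $b_k\le y_k<b_k+1$ for more than $\gamma n$ indices $k\le n$. If it does not, the event $\{\mathbf X\le\mathbf y\}$ depends on at most $\gamma n$ coordinates of $\boldsymbol\xi$, and so $H_{\mathbf b}^+(\mathbf y)=H_{\mathbf b}^-(\mathbf y)$. By a union bound over index sets, the proportion of vectors $\mathbf b$ hit by a given $\mathbf y$ is at most
$$\eta=2^nq^{-\gamma n}\le2^{-5}\,16^{-\ell}\,q^{-\gamma n/2}. \tag{6.4}$$
In particular, $|H^+-H^-|\le\eta$ everywhere.

(a) Run an algorithm with $N\le q^{\gamma n/2}$ evaluations on $H^+$. By (6.4), its points hit fewer than half of the vectors $\mathbf b$. In the mixture $H^+$, replace $H_{\mathbf b}^+$ by $H_{\mathbf b}^-$ for every $\mathbf b$ that is not hit. The run does not change. By (6.3), the quantity to be approximated drops by at least $16^{-\ell}/2>2\delta$. The output is thus wrong for one of the two distributions.

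(b) Run a randomized algorithm with $N\le q^{\gamma n/2}$ evaluations on $H^+$. Some $\mathbf b$ is hit with probability at most $N\eta<1/3$. Replace $H_{\mathbf b}^+$ by $H_{\mathbf b}^-$ for this $\mathbf b$ alone. With the same seed, the outputs for the two distributions differ with probability less than $1/3$.

The quantity to be approximated has dropped by at least $16^{-\ell}q^{-n}>2\delta$. So the outputs must differ whenever both are correct, which happens with probability at least $1/3$. This is a contradiction.

(c) Exact values could reveal even the small difference between $H^+$ and $H^-$, so we hide it under a random measure. Ignore the last $d-2n$ coordinates, which are zero, and use Lemma 6.3 with $r=\lfloor\kappa n\rfloor$. We have $|\Omega|\le(enq/r)^{2r}$. Since $q=q_0$ is an absolute constant, we can fix $\kappa>0$ so small that
$$6^r|\Omega|^3e^{r^2/(2n)}\le q^{\gamma n/2}\qquad\text{for all }n\ge C. \tag{6.5}$$
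We show that $N\le e^{r^2/(2n)}$ evaluations are not enough.

For $g$ in the cube $Q=[0,1/|\Omega|]^\Omega$, consider the law with mass $g(\mathbf x)$ at each $\mathbf x\in\Omega$ and the remaining mass at $q\mathbf 1$. Let $\Pi_g$ be its distribution function, and put
$$\beta=16^{-\ell}/4\ge2\delta,\qquad H_g^\pm=(1-\beta)H^\pm+\beta\,\Pi_g.$$
By (6.3), $F(e^{-\varepsilon}s)$ under $H_g^+$ exceeds $F(e^\varepsilon s)$ under $H_{g'}^-$ by at least $4\beta(1-\beta)-\beta>2\delta$. So no output is correct for both, whatever $g$ and $g'$ are.

All these laws are carried by $\mathcal G$, and their distribution functions equal $1$ at $q\mathbf 1$. We may therefore assume that the algorithm uses only points of $\mathcal G\setminus\{q\mathbf 1\}$. At such points $\Pi_g(\mathbf y)=\sum_{\mathbf x\le\mathbf y}g(\mathbf x)$. For each set $Y$ of at most $N$ such points, Lemma 6.3 gives $v_Y$ with
$$\beta\sum_{\mathbf x\le\mathbf y}v_Y(\mathbf x)=(1-\beta)\big(H^+(\mathbf y)-H^-(\mathbf y)\big),\qquad\mathbf y\in Y.$$
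By (6.4) and (6.5),
$$\|v_Y\|_\infty\le6^r|\Omega|N\eta/\beta\le\zeta:=\frac1{8|\Omega|^2}.$$
The inner cube $Q'=[\zeta,1/|\Omega|-\zeta]^\Omega$ has at least $1-2\zeta|\Omega|^2=3/4$ of the volume of $Q$.

Fix the seed, and let $Y(g)$ be the set of points used on input $H_g^+$. Define $\Phi:Q'\to Q$ by $\Phi(g)=g+v_{Y(g)}$. Then $H_{\Phi(g)}^-=H_g^+$ on $Y(g)$, so the runs on these two inputs coincide.

In particular, $Y(g)$ can be recovered from $\Phi(g)$, and so $\Phi$ is injective. It is a translation on each of finitely many Borel sets, so it preserves volume. It maps every $g$ for which the output on $H_g^+$ is correct to a $g'$ for which the output on $H_{g'}^-$ is wrong. For $g$ uniform on $Q$, this gives
$$\mathbb P[\text{correct on }H_g^+]+\mathbb P[\text{correct on }H_g^-]\le5/4.$$
After averaging over the seed, the left-hand side must be at least $4/3$. This is a contradiction. ∎

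*Proof of Theorem 6.1.* **Upper bounds.** Put $h=\varepsilon s/d$, $Z_k=\lceil X_k/h\rceil$ and $R=\lfloor d(1+\varepsilon)/\varepsilon\rfloor$. Since $S\le h|\mathbf Z|\le S+\varepsilon s$,
$$F(s)\le\mathbb P[\,|\mathbf Z|\le R]\le F(e^\varepsilon s).$$
By inclusion–exclusion, the middle term is determined by the values $H(h\mathbf z)$ at non-negative integer points with $|\mathbf z|\le R$. There are $\binom{R+d}d\le(e(2+1/\varepsilon))^d$ such points. Hence
$$\log N^{\rm ran}\le\log N^{\rm det}\le Cd\log(1/\varepsilon). \tag{6.6}$$
This is the upper bound in (6.1) when $L\ge d$. When $L<d$, use Theorem 4.1, the estimate (1.3), and $L\le2d\log(1+L/d)$.

For (6.2) there are three cases.

- Suppose $L/\varepsilon\le d$. Use the kernel of Theorem 4.1 and draw the nodes of Theorem 3.2 afresh. The estimator has mean $F_K(s)$ and variance at most $e^{\pi\tau}/M$. Chebyshev's inequality gives $N^{\rm ran}\le C\delta^{-40/\varepsilon}$.
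- Suppose $L/\varepsilon>d$ and $L\le d\log(1/\varepsilon)$. Simulate $(\min\{Z_k,R+1\})_{k\le d}$ by bisecting one coordinate after another. Each step needs the mass of a box, so a sample costs at most $Cd2^d\log(R+2)$ evaluations. Since $\lceil\delta^{-2}\rceil$ samples suffice, $\log N^{\rm ran}\le C(d+L+\log\log(1/\varepsilon))$.
- Suppose $L>d\log(1/\varepsilon)$. Use (6.6).

**Lower bounds.** Take $\varepsilon_0=\min\{\gamma/(6q_0),e^{-12}\}$ and $n_1=\lfloor d/2\rfloor$. It is enough to treat each summand of (6.1) and (6.2) separately.

*The term $\log d$.* Run a deterministic algorithm with $N$ evaluations on the point mass at $\mathbf 1$. Whenever the value at $\mathbf y$ is $0$, mark one index $k$ with $y_k<1$. The point mass at the indicator vector of the marked indices gives the same values, and its sum is at most $N$. If $N<e^{-2\varepsilon}d$, choose $s>0$ with $e^\varepsilon N\le s<e^{-\varepsilon}d$. The output would have to be both at most $\delta$ and at least $1-\delta$. Thus $N^{\rm det}\ge e^{-2\varepsilon}d$.

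*The term $\log\log(1/\varepsilon)$.* Use the admissible triple $(1,q,1)$ with $q=\lfloor1/(3\varepsilon)\rfloor$. The $H_b^\pm$ are now point masses, so all values are $0$ or $1$. For a fixed seed, at most $2^N$ different points can be used on such inputs, and each hits at most one $b$. For some $b$, the runs on $H_b^+$ and $H_b^-$ therefore differ with probability at most $2^N/q$. This probability must be at least $1/3$, so $N^{\rm ran}\ge\log_2(q/3)\ge\log(1/\varepsilon)$.

*The second term of (6.1) and the first term of (6.2).* Put $\lambda=\min\{d,L\}$ and
$$\ell=\min\{\lceil\gamma n_1\rceil,\lfloor L/6\rfloor\},\qquad n=\min\Big\{n_1,\Big\lfloor\frac\ell{3\varepsilon q_0}\Big\rfloor\Big\},\qquad q=\Big\lfloor\frac\ell{3\varepsilon n}\Big\rfloor.$$
We have $\lfloor\ell/(3\varepsilon q_0)\rfloor\ge\ell/\gamma$ and $16^{-\ell}\ge\sqrt\delta\ge8\delta$. So both $(n,q,\ell)$ and $(n,q_0,\ell)$ are admissible. Also $\ell\ge c\lambda$, and hence $n\ge c\min\{d,L/\varepsilon\}$.

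Theorem 6.4(c) now gives the first term of (6.2) when $n\ge C$. Otherwise that term is bounded, and it is covered by $\log\log(1/\varepsilon)$.

If $n=n_1$, then $q\ge\max\{2,c\lambda/(d\varepsilon)\}$. If $n<n_1$, then $n\ge c\lambda/\varepsilon$. In both cases $n\log q\ge cd\log(1+\lambda/(d\varepsilon))$, and Theorem 6.4(a) completes (6.1).

*The second term of (6.2).* If $L\le4d\log q_0$, this term is at most a constant multiple of the first. Otherwise take
$$n=n_1,\qquad\ell=\lceil\gamma n\rceil,\qquad q=\big\lfloor\min\{\gamma/(3\varepsilon),\,e^{L/(4n)}\}\big\rfloor.$$
Then $q\ge q_0$ and $\ell\le n\le L/6$. The triple is admissible, and $16^{-\ell}q^{-n}\ge\delta^{3/4}>2\delta$. Theorem 6.4(b) gives
$$\log N^{\rm ran}\ge cn\log q\ge c\min\{L,\,d\log(1/\varepsilon)\}.\qquad∎$$

**Remark 6.1.** The hard distributions are integer-valued. Still, (6.1) and (6.2) remain true, with a smaller $\varepsilon_0$, for algorithms that only have to handle $C^\infty$ densities.

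To see this, let $\mathbf X$ be integer-valued, and run such an algorithm on $\mathbf X+a\mathbf 1$ with $0<a<a_0<1$. Each value depends on $a$ only through its position among the fractional parts of $d$ coordinates. For a fixed seed, fewer than $(d+1)^N$ points therefore cut $(0,a_0)$ into open intervals $J$ on which the run is constant. On $J$ it equals the run on $\mathbf X+\mathbf W$, for any independent $\mathbf W$ with a smooth density supported in $J^d$. If $a_0$ is small, a correct output for $\mathbf X+\mathbf W$ is a $(2\varepsilon,\delta)$-approximation for $\mathbf X$.

In the deterministic case, follow any one of these intervals. In the randomized case, divide $(0,a_0)$ into sufficiently many equal parts and let $a$ be the midpoint of a random part. The success probability is then at least $3/5$, and the median of a bounded number of runs restores $2/3$.

## 7. A comparison with earlier methods and results

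For twice differentiable densities, the error bounds for AEP in [1] are $M^{-3}$ for $d=2$, $M^{-0.34}$ for $d=5$ and $M^{-0.033}$ for $d=8$. The scheme is extended to other aggregating functions in [2], and its convergence in higher dimensions is the subject of Galeotti [8]. These methods evaluate masses of $d$-dimensional boxes, so their cost is exponential in $d$. We know of no earlier rule, valid for all $H$, whose cost at fixed accuracy is polynomial in $d$.

Monte Carlo methods need a sampler or a density. When a cheap sampler is available, $O(\delta^{-2})$ samples suffice. Theorem 6.4(c) shows that such a sampler cannot in general be built from $H$. Indeed, take $n=\lfloor d/2\rfloor$, $\ell=1$, $\delta=1/128$ and $\varepsilon=1/(3nq_0)$. A bounded number of samples, each within total variation distance $1/256$ of the law, would estimate $F(s)$ to within $\delta$. So producing one such sample, for every law on $\{0,\dots,q_0\}^d$, takes at least $ce^{cd}$ evaluations when $d$ is large.

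The ingredients of Section 3 have their own history. The function $\mathbb E[(1-S/u)_+^{d-1}]$ is a Williamson transform [19], familiar from the theory of Archimedean copulas [14]. Deconvolution with a band-limited kernel is standard in statistics [16]. The passage from an integral to a finite sum through Vapnik–Chervonenkis theory follows Barron [4] and Heinrich, Novak, Wasilkowski and Woźniakowski [9]. What makes the combination useful here is that the weights are bounded uniformly in $d$.

The lower bounds draw on Boolean complexity.

- For $\ell=1$, Lemma 6.2 is essentially Paturi's theorem on the approximate degree of majority [15], in the dual form studied in [6].
- Random restrictions are used to turn degree bounds into bounds on the number of terms in [7, 12].
- Lemma 6.3 is in the spirit of approximate inclusion–exclusion [11, 13] and of partial identification [18].

The closest result on adaptive algorithms with exact answers is the recent preprint [10], which answers a question of Linial and Nisan [13]. It shows that approximating the size of a union of $n$ sets within a constant factor takes $e^{\Theta(\sqrt n)}$ queries in the worst case, even with randomization. That problem concerns indicator variables and the single event that their sum is positive.

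## 8. Final remarks

Dimension alone does not obstruct deterministic, model-free risk aggregation. At fixed accuracy the cost is linear in $d$. The expensive parameter is the resolution $\varepsilon$ of the threshold, and Theorem 6.1 shows that no method based only on values of $H$ avoids this.

Our results are worst-case bounds on the number of evaluations, and we have not carried out numerical experiments. The constants are large, and for smooth models in two or three dimensions AEP has far better error bounds. Theorem 4.2(a) provides convergence in all dimensions through a different decomposition, so it makes no statement about the AEP sequence itself.

The sharp constant in the exponent of Theorem 4.1 remains open, as does the optimal rate under the hypothesis of Theorem 4.2(b).

## Appendix: Proofs of (3.1) and Lemmas 6.2 and 6.3

*Proof of (3.1).* Let $\alpha=\arctan(\tau/k)$. The function $e^{-i\alpha u}(\cos\alpha+iu\sin\alpha)$ equals $1$ at $u=\pm1$. Its Fourier series on $[-1,1]$ gives
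$$\cos\alpha+iu\sin\alpha=\sum_{j\in\mathbb Z}\omega_je^{iu(\alpha+j\pi)},\qquad\omega_j=\frac{(-1)^j\sin^2\alpha}{(\alpha+j\pi)^2}.$$
Setting $u=1$ shows that $\sum|\omega_j|=1$. Setting $u=\theta/\tau$ and using Fourier inversion, we get
$$\cos\alpha\,\big(f(t)-f'(t)/k\big)=\sum_j\omega_jf\big(t-(\alpha+j\pi)/\tau\big).$$
Take $L^1$-norms and note that $1/\cos\alpha=(1+\tau^2/k^2)^{1/2}$. ∎

*Proof of Lemma 6.2.* If $\gamma n<1$, then $\ell=1$. Take $m=0$ and the point masses at $\mathbf 0$ and $(1,0,\dots,0)$. From now on $n\ge1/\gamma$, so $\ell\le2\gamma n\le n/8$. Put $m=\lfloor n/2\rfloor$.

**Duality.** Let $\Lambda$ be the set of $\boldsymbol\xi\in\{0,1\}^n$ with $|\boldsymbol\xi|\notin(m,m+\ell)$. Let $E$ be the uniform distance on $\Lambda$ from $1_{\{|\boldsymbol\xi|\le m\}}$ to the polynomials of degree at most $\gamma n$. We shall prove that $2E\ge16^{-\ell}$.

Given this, the Hahn–Banach theorem provides a signed measure on $\Lambda$, of total variation $1$, that annihilates these polynomials and gives mass $E$ to $\{|\boldsymbol\xi|\le m\}$. Twice its positive and negative parts are the required $\nu_+$ and $\nu_-$.

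Suppose instead that $2E<16^{-\ell}$. Averaging over permutations, we obtain a best approximation of the form $p(|\boldsymbol\xi|)$. Put
$$b(j)=2^{-n}\binom nj,\qquad f(j)=p(j)\frac{b(j)}{b(m)},\qquad B=\max\{3/2,\|f\|_\infty\},$$
with $f=0$ outside $\{0,\dots,n\}$. Outside $(m,m+\ell)$ we have $|f|\le|p|\le3/2$. Inside it $b(j)\ge2^{-\ell}b(m)$, because $m+\ell\le5n/8$. Thus $|p|\le2^\ell B$ on $\{0,\dots,n\}$.

**The high frequencies of $f$ are small.** Fix a Schwartz function $\varphi$ with $0\le\hat\varphi\le1$, $\hat\varphi=1$ on $[-1,1]$ and $\hat\varphi=0$ outside $[-2,2]$. Fix $\theta_0\in(0,1]$ with $\theta_0\|\varphi'\|_1\le1/128$, and put $\rho=\sin^2(\theta_0/2)$. Choose $\gamma\le\min\{\rho/2,1/16\}$ so small that
$$32^{2\gamma n}(n+1)e^{-\rho n/16}\le1/16\qquad\text{for all }n\ge1/\gamma. \tag{A.1}$$
For $\boldsymbol\xi$ uniform on $\{0,1\}^n$,
$$\hat f(\theta):=\sum_jf(j)e^{ij\theta}=b(m)^{-1}\,\mathbb E\big[p(|\boldsymbol\xi|)e^{i\theta|\boldsymbol\xi|}\big],$$
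and
$$e^{i\theta|\boldsymbol\xi|}=e^{in\theta/2}\prod_{k=1}^n\big(\cos(\theta/2)+i(2\xi_k-1)\sin(\theta/2)\big).$$
Expand this product in the orthonormal Walsh basis. The squared norm of its part of degree at most $\gamma n$ is the probability that a Binomial$(n,\sin^2(\theta/2))$ variable is at most $\gamma n$. For $\theta_0\le|\theta|\le\pi$, Chernoff's bound makes this at most $e^{-\rho n/8}$. The Cauchy–Schwarz inequality and $b(m)\ge1/(n+1)$ give
$$|\hat f(\theta)|\le(n+1)2^\ell Be^{-\rho n/16},\qquad\theta_0\le|\theta|\le\pi. \tag{A.2}$$

**The differences of $f$ are small.** Let $\Delta$ be the forward difference on $\mathbb Z$, and put $V(j)=\theta_0\varphi(\theta_0j)$. Then $\|\Delta V\|_1\le1/128$. By Poisson summation, $\hat V(\theta)=\hat\varphi(\theta/\theta_0)$ on $[-\pi,\pi]$.

The Fourier transform of $\Delta^\ell f-(\Delta V)^{*\ell}*f$ is $(e^{-i\theta}-1)^\ell(1-\hat V^\ell)\hat f$. It vanishes for $|\theta|\le\theta_0$ and is at most $2^\ell|\hat f|$ in modulus elsewhere. By (A.1) and (A.2),
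$$8^\ell\|\Delta^\ell f\|_\infty\le16^{-\ell}B+32^\ell(n+1)e^{-\rho n/16}B\le B/8.$$

**Extrapolation across the gap.** Put $a_i=f(m+2\ell-1-i)$ for $i\ge0$. Then $|a_i|\le E$ for $i<\ell$. In the series $(1-z)^\ell\sum_ia_iz^i$, the coefficients of degree below $\ell$ are at most $2^\ell E$ in modulus, and the others are at most $\|\Delta^\ell f\|_\infty$.

The coefficients of $(1-z)^{-\ell}$ of degree below $2\ell$ sum to $\binom{3\ell-1}\ell\le8^\ell$. Multiplying the two series, we obtain
$$|f(j)|\le16^\ell E+B/8<1/2+B/8,\qquad m\le j<m+\ell.$$
The right-hand side is less than $B$, and $|f|\le3/2$ at all other points. Hence $B=3/2$, and so $f(m)<11/16$. But $f(m)=p(m)\ge1-E>31/32$, a contradiction. ∎

*Proof of Lemma 6.3.* By linearity, it is enough to treat the indicator $u$ of a single point $\mathbf z\in Y$.

Choose $r$ coordinates independently and uniformly. A point that differs from $\mathbf z$ in more than $r$ coordinates agrees with it on all the chosen ones with probability less than $e^{-r^2/(2n)}$. So there is a set $J$ of at most $r$ coordinates on which every such point of $Y$ differs from $\mathbf z$. Define
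$$\phi(\mathbf y)=\prod_{k\in J}1_{\{y_k=z_k\}}\sum_{\substack{I\subset\{1,\dots,2n\}\\|I|\le r}}(-1)^{|I|}\prod_{k\in I}1_{\{y_k\ne z_k\}}.$$
Then $\phi(\mathbf z)=1$. If $\mathbf y\in Y$ differs from $\mathbf z$ in $t$ coordinates, with $1\le t\le r$, the sum is $(1-1)^t=0$. If $t>r$, the first product is $0$. Thus $\phi=u$ on $Y$.

Substitute $1_{\{y_k=z_k\}}=1_{\{y_k\ge z_k\}}-1_{\{y_k\ge z_k+1\}}$ and expand. There are at most $|\Omega|$ sets $I$, and each gives at most $2^r3^r$ terms. Every term involves at most $2r$ coordinates. It therefore either vanishes on $\mathcal G$ or equals $\pm1_{\{\mathbf y\ge\mathbf x\}}$ for some $\mathbf x\in\Omega$. Collecting the terms defines $v$. ∎

## References

[1] Arbenz, P., Embrechts, P. and Puccetti, G. (2011). The AEP algorithm for the fast computation of the distribution of the sum of dependent random variables. *Bernoulli* **17** 562–591.

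[2] Arbenz, P., Embrechts, P. and Puccetti, G. (2012). The GAEP algorithm for the fast computation of the distribution of a function of dependent random variables. *Stochastics* **84** 569–597.

[3] Armoni, R., Saks, M., Wigderson, A. and Zhou, S. (1996). Discrepancy sets and pseudorandom generators for combinatorial rectangles. In *Proc. 37th IEEE Symposium on Foundations of Computer Science*.

[4] Barron, A.R. (1992). Neural net approximation. In *Proc. 7th Yale Workshop on Adaptive and Learning Systems*.

[5] Boas, R.P. (1954). *Entire Functions*. New York: Academic Press.

[6] Bogdanov, A., Ishai, Y., Viola, E. and Williamson, C. (2016). Bounded indistinguishability and the complexity of recovering secrets. In *Advances in Cryptology – CRYPTO 2016*.

[7] Chattopadhyay, A., Dahiya, Y. and Lovett, S. (2025). Exact versus approximate representations of Boolean functions in the De Morgan basis. arXiv:2507.13963.

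[8] Galeotti, M. (2015). Computing the distribution of the sum of dependent random variables via overlapping hypercubes. *Decis. Econ. Finance* **38** 231–255.

[9] Heinrich, S., Novak, E., Wasilkowski, G.W. and Woźniakowski, H. (2001). The inverse of the star-discrepancy depends linearly on the dimension. *Acta Arith.* **96** 279–302.

[10] *A negative answer to Linial and Nisan's adaptive approximate inclusion-exclusion question and a sharp threshold for model pool selection* (2026). Preprint, arXiv:2612.23797.

[11] Kahn, J., Linial, N. and Samorodnitsky, A. (1996). Inclusion-exclusion: exact and approximate. *Combinatorica* **16** 465–477.

[12] Krause, M. and Pudlák, P. (1997). On the computational power of depth-2 circuits with threshold and modulo gates. *Theoret. Comput. Sci.* **174** 137–156.

[13] Linial, N. and Nisan, N. (1990). Approximate inclusion-exclusion. *Combinatorica* **10** 349–365.

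[14] McNeil, A.J. and Nešlehová, J. (2009). Multivariate Archimedean copulas, $d$-monotone functions and $\ell_1$-norm symmetric distributions. *Ann. Statist.* **37** 3059–3097.

[15] Paturi, R. (1992). On the degree of polynomials that approximate symmetric Boolean functions. In *Proc. 24th ACM Symposium on Theory of Computing* 468–474.

[16] Stefanski, L.A. and Carroll, R.J. (1990). Deconvoluting kernel density estimators. *Statistics* **21** 169–184.

[17] Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge: Cambridge Univ. Press.

[18] Wigderson, A. and Yehudayoff, A. (2016). Population recovery and partial identification. *Mach. Learn.* **102** 29–56.

[19] Williamson, R.E. (1956). Multiply monotone functions and their Laplace transforms. *Duke Math. J.* **23** 189–207.
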